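# Oblique derivative problems for fully nonlinear elliptic equations: Lipschitz domains, sharp exponents, and Schauder estimates without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For viscosity solutions of $F(D^2u)=f$ with an oblique boundary condition, Li and Zhang proved $C^{1,\alpha}$ estimates in $C^1$ domains and $C^{2,\alpha}$ estimates for convex $F$, with $\alpha$ small. We prove $C^{1,\alpha}$ estimates for every uniformly elliptic $F$ in every Lipschitz domain, with a range of exponents that is sharp in general. In the boundary $C^{2,\alpha}$ estimate we replace convexity by an interior estimate in $n-1$ variables, which is necessary and sufficient up to the endpoint exponent. Boundary $C^{2,\alpha}$ regularity therefore holds for every $F$ when $n\le3$, and fails for some $F$ when $n\ge6$. We also obtain global $C^{2,\alpha}$ estimates in convex polytopes.

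## 1. Introduction

Let $n\ge2$, and let $\mathcal M^\pm$ be the Pucci operators with constants $0<\lambda\le\Lambda$. Every operator $F$ on the symmetric matrices $\mathcal S^n$ is assumed to satisfy
$$\mathcal M^-(X-Y)\le F(X)-F(Y)\le \mathcal M^+(X-Y).$$
A constant is *universal* if it depends only on $n,\lambda,\Lambda$. We study
$$F(D^2u)=f\ \text{ in }\Omega,\qquad \beta\cdot Du+\gamma u=g\ \text{ on }\Gamma. \tag{1.1}$$
Here $\Gamma$ is relatively open in $\partial\Omega$, $u,f\in C(\Omega\cup\Gamma)$, and $\beta,\gamma,g\in C(\Gamma)$.

We call $u$ a *subsolution* if, whenever $\psi\in C^2(\mathbb R^n)$ and $u-\psi$ has a local maximum at $x$ relative to $\Omega\cup\Gamma$,
$$F(D^2\psi(x))\ge f(x),\quad\text{or}\quad x\in\Gamma\ \text{ and }\ (\beta\cdot D\psi+\gamma u)(x)\ge g(x).$$
Supersolutions are defined symmetrically, and a solution is both. This is the notion of [CIL, §7]. It includes the solutions of [LZ].

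The field $\beta$ is *oblique* if, near each $z\in\Gamma$, the domain is the epigraph of a Lipschitz function in the direction $\beta(z)\neq0$. For $\Gamma\in C^1$ this is the usual condition $\beta\cdot\vec n>0$.

### 1.1. Previous results

Extending work of Milakis and Silvestre [MS], Li and Zhang [LZ, Theorems 1.2 and 1.3] proved:

- $u\in C^{1,\alpha}$ up to $\Gamma$, if $\Gamma\in C^1$;
- $u\in C^{2,\alpha}$ up to $\Gamma$, if $\Gamma\in C^{1,\alpha}$ and $F$ is convex.

In both results $\alpha$ lies below an unspecified threshold that depends on the obliqueness constant.

Later work treats variable coefficients and degenerate equations, for example [BSR, BKK, BR]. These papers assume $C^1$ or smoother boundaries. They express the gradient exponent through the optimal exponent of the half-space oblique problem, which they leave undetermined for nonconvex $F$. The Schauder estimates of Safonov [Saf] and of [BSR] concern convex or concave operators.

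In Lipschitz domains, Lieberman proved gradient regularity for linear equations [L1] and for a class of nonlinear equations that includes Bellman equations [L2]. For the equations covered there, we do not claim the existence of some Hölder exponent as new. Dong and Li [DL] proved $W^{2,p}$ estimates for linear and Bellman equations when the Lipschitz constant is small.

For the Dirichlet problem, boundary $C^{2,\alpha}$ expansions hold for every $F$ in every dimension [SS]. We will see that the oblique problem behaves differently.

### 1.2. Definitions

**The interior exponent.** Let $V\subset\mathbb R^n$ be a subspace and $k\in\{1,2\}$. We say that $F$ satisfies $H_k(V)$, with constants $\bar\alpha\in(0,1]$ and $K$, if
$$\|v\|_{C^{k,\bar\alpha}(\overline B_{1/2})}\le K\|v\|_{L^\infty(B_1)}$$
for every solution $v\in C(\overline B_1)$ of $F(N+D^2v)=F(N)$ in $B_1$ that depends only on the orthogonal projection of $x$ onto $V$. Here $N=0$ if $k=1$, and $N$ ranges over $\mathcal S^n$ if $k=2$.

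For $V=e_n^\perp$ this is an interior estimate in $n-1$ variables, for the operators $X'\mapsto F(N+X'\oplus0)-F(N)$. Clearly $H_k(\mathbb R^n)$ implies $H_k(V)$, and $H_2(V)$ implies $H_1(V)$ with exponent $1$. The following hold with universal constants:

- $H_1(\mathbb R^n)$ for every $F$ [CC, Corollary 5.7].
- $H_2(\mathbb R^n)$ if $F$ is convex or concave [CC, Theorem 6.6], or the minimum of a convex and a concave operator [CC2].
- $H_2(V)$ for every $F$ if $\dim V\le2$, by Nirenberg's theorem [Ni]; see also [FR, Chapter 4].

**The exponent of a cone.** Let $\mathcal C\subset\mathbb R^n\setminus\{0\}$ be an open cone. A *barrier of degree* $s>0$ is an $s$-homogeneous function $\Psi\in C^2(\mathcal C)$ with
$$|x|^s\le\Psi\le C|x|^s,\qquad \mathcal M^+(D^2\Psi)<0\quad\text{in }\mathcal C.$$
Let $\sigma(\mathcal C)$ be the supremum of these degrees. Such barriers are classical for the Dirichlet problem [Mi].

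**Krylov's exponent.** We fix a universal $\kappa\in(0,1]$ with the following property [SS; LZ, Proposition 4.1]. If $w\in C(\overline{B_1^+})$ satisfies $\mathcal M^-(D^2w)\le0\le\mathcal M^+(D^2w)$ and vanishes on $\{x_n=0\}$, then for some $c\in\mathbb R$,
$$|w-cx_n|\le C\|w\|_{L^\infty}|x|^{1+\kappa}\quad\text{in }B_{1/2}^+, \tag{1.2}$$
with $C$ universal.

**Standard position.** An *$L$-epigraph* is a set $\{x_n>\varphi(x')\}$, where $\varphi:\mathbb R^{n-1}\to\mathbb R$ is $L$-Lipschitz and $\varphi(0)=0$. Problem (1.1) is in *standard position* if $\Omega$ coincides in $B_1$ with an $L$-epigraph, $\partial\Omega\cap B_1\subset\Gamma$, and $\beta(0)=e_n$. Any oblique problem can be put in this form at any point of $\Gamma$. No smallness of $L$ is assumed.

We write $h\in C^{m,\alpha}(0)$ if $|h-P|\le A|x|^{m+\alpha}$ on the part of the domain of $h$ in $B_1$, for a polynomial $P$ of degree at most $m$. The norm is the infimum of $A+\sum_i|D^iP(0)|$.

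### 1.3. Results

**Theorem A.** *Let $u$ solve (1.1) in standard position, with $\Omega\cap B_1\subset\mathcal C$. Let $F$ satisfy $H_1(e_n^\perp)$, and let*
$$0<\alpha<\min\{\bar\alpha,\sigma(\mathcal C)\}.$$
*Assume $\beta,\gamma,g\in C^{\alpha}(0)$ and $\|f\|_{L^n(\Omega\cap B_r)}\le C_fr^\alpha$ for $r\le1$. Then*
$$\|u\|_{C^{1,\alpha}(0)}\le C\big(\|u\|_{L^\infty(\Omega\cap B_1)}+|F(0)|+C_f+\|g\|_{C^\alpha(0)}\big),$$
*and the boundary condition holds classically at $0$.*

One may always take $\mathcal C=\{x_n>-L|x'|\}$, and then $\sigma(\mathcal C)>0$ by Lemma 2.1. So Theorem A applies to every $F$ and every $L$.

**Theorem B.** *Let $u$ solve (1.1) in standard position. Let $F$ satisfy $H_2(e_n^\perp)$, and let $0<\alpha<\bar\alpha$. Assume one of the following:*

*(a) $\alpha<\kappa$, and $|\varphi(x')-a\cdot x'|\le A|x'|^{1+\alpha}$ for some $a\in\mathbb R^{n-1}$ and all $|x'|<1$;*

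*(b) $\Omega\cap B_1\subset\mathcal C$ and $1+\alpha<\sigma(\mathcal C)$.*

*Assume $f\in C^\alpha(0)$ and $\beta,\gamma,g\in C^{1,\alpha}(0)$. Then*
$$\|u\|_{C^{2,\alpha}(0)}\le CM,\qquad M=\|u\|_{L^\infty(\Omega\cap B_1)}+|F(0)|+\|f\|_{C^\alpha(0)}+\|g\|_{C^{1,\alpha}(0)}.$$
*The Taylor polynomial $P$ of $u$ satisfies*
$$F(D^2P)=f(0),\qquad |g-\beta\cdot DP-\gamma P|\le CM|x|^{1+\alpha}\ \text{ on }\partial\Omega\cap B_1. \tag{1.3}$$

In both theorems $C$ depends only on $n,\lambda,\Lambda,L,\alpha,\bar\alpha,K$, the norms of $\beta,\gamma$, and either $A$ or the cone $\mathcal C$ up to rotation.

In the next statement, Hölder spaces on $\Gamma$ consist of restrictions of functions on $\mathbb R^n$.

**Theorem C.** *Let $\Omega$ be a bounded domain, $\beta$ oblique, $u$ a bounded solution of (1.1), and $\Omega'\Subset\Omega\cup\Gamma$.*

1. *Let $F$ satisfy $H_1(\mathbb R^n)$. Suppose that for some $r_0>0$, each set $(\Omega-z)\cap B_{r_0}$, $z\in\Gamma$, lies in a rotated copy of $\mathcal C$. Let $0<\alpha<\min\{\bar\alpha,\sigma(\mathcal C)\}$. If $\beta,\gamma,g\in C^\alpha(\Gamma)$ and $\|f\|_{L^n(\Omega\cap B_r(x))}\le C_fr^\alpha$ for all $x,r$, then $u\in C^{1,\alpha}(\overline{\Omega'})$. If $\Gamma$ is $C^1$ or $\Omega$ is convex, every $\alpha<\bar\alpha$ is allowed.*
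2. *Let $F$ satisfy $H_2(\mathbb R^n)$ and let $0<\alpha<\min\{\bar\alpha,\kappa\}$. If $\Gamma,\beta,\gamma,g\in C^{1,\alpha}$ and $f\in C^\alpha(\overline\Omega)$, then $u\in C^{2,\alpha}(\overline{\Omega'})$.*
3. *If $\Omega$ is a convex polytope and $\Gamma=\partial\Omega$, the assumption $\Gamma\in C^{1,\alpha}$ in part 2 can be dropped, provided also $\alpha<\alpha_*$ for a certain $\alpha_*(n,\lambda,\Lambda,\Omega)>0$. Then $u\in C^{2,\alpha}(\overline\Omega)$.*

*In each case the norm of $u$ is at most $CM$, where $M$ is the sum of $\|u\|_{L^\infty}$, $|F(0)|$ and the stated norms of $f$ and $g$. The constant $C$ is independent of $u,f,g$.*

**Corollary D.** *Let $n\le3$ and let $F$ be arbitrary. There is a universal $\alpha_1>0$ with the following property. If $0<\alpha<\alpha_1$, $\beta$ is oblique, $\Gamma,\beta,\gamma,g\in C^{1,\alpha}$ and $f\in C^\alpha$, then every solution of (1.1) is $C^{2,\alpha}$ at every point of $\Gamma$, with locally uniform estimates.*

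*If also $f=0$ and $F$ has a uniformly continuous derivative, then $u\in C^{2,\alpha}$ in a neighbourhood of $\Gamma$ in $\Omega\cup\Gamma$.*

**Theorem E (sharpness).**

1. *Suppose the estimate of Theorem A ($k=1$) or Theorem B ($k=2$) holds with exponent $\alpha$ for the homogeneous Neumann problem in $B_1^+$, uniformly for the operators $F(N+\cdot)-F(N)$ occurring in $H_k$. Then $F$ satisfies $H_k(e_n^\perp)$ with exponent $\alpha$.*
2. *A universal boundary $C^{2,\alpha}$ estimate holds for all $F$ in dimension $n$ if and only if a universal interior one holds for all operators in dimension $n-1$, for some $\alpha>0$ in each case. For $n\ge6$, some solution of a homogeneous Neumann problem in $B_1^+$ has no second-order expansion at $0$.*
3. *Let $\lambda=\Lambda=1$, and let the cone $\mathcal C$ be an $L$-epigraph. Let $\sigma_1$ be the degree of the positive homogeneous harmonic function in $\mathcal C$ that vanishes on $\partial\mathcal C$. Then $\sigma(\mathcal C)\ge\sigma_1$. If $\sigma_1\notin\mathbb N$, there is a local solution of $\Delta u=0$ in $\mathcal C$, $u_n=0$ on $\partial\mathcal C$, that is not $C^{k,\alpha}(0)$ for any $k+\alpha>1+\sigma_1$.*

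The improvements over the results in §1.1 are these:

- The $C^{1,\alpha}$ theorem holds for arbitrary $F$ in arbitrary Lipschitz domains.
- In $C^1$ and convex domains, every exponent below the interior one is attained. In particular, the threshold left undetermined in [BKK, BR] does not depend on the obliqueness constant.
- Convexity of $F$ is replaced by a necessary and sufficient condition, which is automatic for $n\le3$.
- Second-order estimates hold at convex edges and corners.

Interior $C^2$ regularity for general $F$ is open in dimensions three and four [Ch]. Corollary D does not need it. By Theorem E, the remaining cases $n=4,5$ are equivalent to the interior estimates in those two dimensions. We do not claim that the restriction $\alpha<\kappa$ is optimal.

**Method and credit.** The main step is a maximum principle for increments of $u$ in the direction $\beta$. It shows that $\beta\cdot Du$ obeys Dirichlet barriers, although the solution is not known to be differentiable at the boundary and the domain has no tangential translation invariance.

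Treating $\beta\cdot Du$ as a solution of a Dirichlet problem is a classical idea; see [L3]. A reduction to $n-1$ variables on a flat boundary appears in [MS] and [LZ, Lemma 4.3]. Our doubling of variables is in the style of Ishii and Lions [IL], and the blow-up scheme follows Simon [Si] and Serra [Se].

## 2. Barriers and compactness

**Lemma 2.1.** *Let $\mathcal C_\tau=\{x_n>-\tau|x|\}$, $0\le\tau<1$. Then $\sigma(\mathcal C_\tau)>0$ and $\liminf_{\tau\to0}\sigma(\mathcal C_\tau)\ge1$. For $c>0$, the wedge $\{x_n>c|x_1|\}$ has $\sigma>1$.*

*Proof.* Put $t=x_n/|x|$. On the unit sphere $|Dt|^2=1-t^2$, and $D^2t(e_n)=-\operatorname{diag}(1,\dots,1,0)$. Hence, for large $N$,
$$\mathcal M^+(D^2t-N\,Dt\otimes Dt)<0\quad\text{on the cap }\{|x|=1,\ t\ge-\tau\}.$$
It follows that $\theta=\log|x|-N'e^{-Nt}$ satisfies $\mathcal M^+(D^2\theta)<0$ on the cap for large $N'$. Since $D^2e^{s\theta}=se^{s\theta}(D^2\theta+sD\theta\otimes D\theta)$, a multiple of $e^{s\theta}$ is a barrier for small $s$.

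Next fix $s<1$ and put $h=x_n+2\tau|x|$, with $0<\tau<1/2$. On the cap $h\ge\tau$, and
$$\mathcal M^+(D^2h^s)\le sh^{s-2}\big[2\tau(1+2\tau)(n-1)\Lambda-\lambda(1-s)(1-2\tau)^2\big].$$
This is negative for small $\tau$.

In the wedge, put $h=x_n-c^2x_1^2/(2x_n)\ge x_n/2$. This function is concave and $h_{11}<0$, so $\mathcal M^+(D^2h)<0$. By homogeneity and compactness in the $(x_1,x_n)$-plane, for $s\in(1,2)$ close to $1$,
$$\mathcal M^+(D^2h^s)\le-c'|(x_1,x_n)|^{s-2}\le-c'|x|^{s-2}.$$
Thus $Nh^s+|x|^s$ is a barrier for large $N$. ∎

The next two lemmas adapt standard estimates (compare [L3, MS, LZ]) to our notion of solution.

**Lemma 2.2.** *Let $S\subset\overline B_R(z)$ be compact, $w,f\in C(S)$, and $g_0\ge0$. Suppose that whenever $\psi\in C^2$ and $w-\psi$ has a local maximum on $S$ at a point $x$ with $w(x)>0$, either*
$$\mathcal M^+(D^2\psi(x))\ge-|f(x)|,\quad\text{or}\quad b\cdot D\psi(x)\ge-g_0\ \text{ for some }b\text{ with }|b-e_n|\le\tfrac14.$$
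*Then $\max_S w\le CR(g_0+\|f\|_{L^n(S)})$, with $C$ universal.*

*Proof.* Scale to $R=1$, $z=0$. We may assume $m=\max w>32g_0$. Let $\mathcal A$ be the closed ball of radius $m/32$ centred at $-me_n/8$. For $p\in\mathcal A$ and $|b-e_n|\le1/4$,
$$b\cdot p\le p_n+|p|/4\le-7m/128<-g_0. \tag{2.1}$$
Every maximum point $x$ of $w(x)-p\cdot x$ has $w(x)\ge m-2|p|>0$.

Let $w^\varepsilon(y)=\max_{x\in S}\{w(x)-|x-y|^2/(2\varepsilon)\}$, a semiconvex function on $\mathbb R^n$. Let $\Sigma$ be the compact set of points $y=x-\varepsilon p$, where $p\in\mathcal A$ and $x$ maximizes $w(x)-p\cdot x$. At such a point, $w^\varepsilon(y)-p\cdot y$ is maximal, $x$ realizes $w^\varepsilon(y)$, and $Dw^\varepsilon(y)=p$.

Two such pairs satisfy $(p_1-p_2)\cdot(x_1-x_2)\le0$, so $|p_1-p_2|\le|y_1-y_2|/\varepsilon$. Thus $Dw^\varepsilon:\Sigma\to\mathcal A$ is Lipschitz and onto.

At almost every $y\in\Sigma$, Alexandrov's theorem gives a Hessian $X=D^2w^\varepsilon(y)\le0$. Since
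$$w(x+\xi)-w(x)\le w^\varepsilon(y+\xi)-w^\varepsilon(y)\quad\text{whenever }x+\xi\in S,$$
the pair $(p,X)$ is a superjet of $w$ at $x$. By (2.1) the first alternative holds, so $\lambda\operatorname{tr}X\ge-|f(x)|$. Hence $|\det X|\le(|f(x)|/n\lambda)^n$. The area formula gives
$$cm^n=|\mathcal A|\le C\int\sup_{|x-y|\le\varepsilon m}\big(|f|^n\mathbf 1_S\big)(x)\,dy.$$
As $\varepsilon\to0$, the integrand decreases to $|f|^n\mathbf 1_S$. ∎

**Lemma 2.3.** *Let $\Omega$ be an $L$-epigraph, with $|\beta-e_n|\le1/(64(1+L))$ on $\partial\Omega\cap B_1$. In $\overline\Omega\cap B_1$, let $u$ be a subsolution of $\mathcal M^+(D^2u)=-|f|$, $\beta\cdot Du=-g_0$, and a supersolution of $\mathcal M^-(D^2u)=|f|$, $\beta\cdot Du=g_0$. Then*
$$\|u\|_{C^{\alpha_0}(\overline\Omega\cap B_{1/2})}\le C\big(\|u\|_{L^\infty(\Omega\cap B_1)}+\|f\|_{L^n(\Omega\cap B_1)}+g_0\big),$$
*where $\alpha_0>0$ and $C$ depend only on $n,\lambda,\Lambda,L$.*

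*Proof.* Use the new variable $x_n/(8(1+L))$ and multiply the boundary condition by $8(1+L)$. This changes the ellipticity constants and reduces us to $L\le1/8$ and $|\beta-e_n|\le1/8$.

We first work at unit scale. Suppose the inequalities hold in $B_4$ and $u\ge0$ in $\overline\Omega\cap\overline B_3$. Note that $B_{3/4}(e_n)\subset\Omega$. Put
$$m=\min_{\overline B_{1/2}(e_n)}u,\qquad \chi(x)=\min\Big\{1,\frac{|x-e_n|^{-q}-2^{-q}}{2^q-2^{-q}}\Big\},\qquad q=\frac{n\Lambda}{\lambda}.$$
In the annulus $1/2<|x-e_n|<2$ we have $\mathcal M^-(D^2\chi)\ge0$. At points of $\partial\Omega$ in this annulus, $x_n\le1/4$. Hence $\beta\cdot(e_n-x)\ge1/2$, and so $\beta\cdot D\chi\ge0$ there.

On $S=\overline\Omega\cap\overline B_2(e_n)$, the function $m\chi-u$ can be positive only in the annulus. So Lemma 2.2 applies to it. We have $\chi\ge c$ on $B_{1/2}$, and the interior Harnack inequality [CC, Theorem 4.3] gives $m\ge cu(e_n)-C\|f\|_{L^n}$. Therefore
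$$\inf_{\Omega\cap B_{1/2}}u\ge c\,u(e_n)-C(g_0+\|f\|_{L^n}).$$

Apply this to $u-\inf u$ and $\sup u-u$, add, and rescale. At each boundary point $z$ we obtain, for small $r$,
$$\operatorname*{osc}_{\Omega\cap B_{r/2}(z)}u\le(1-c)\operatorname*{osc}_{\Omega\cap B_{3r}(z)}u+Cr(g_0+\|f\|_{L^n}).$$
Iteration gives a Hölder estimate at boundary points. The interior estimate [CC, Proposition 4.10], used in the balls $B_{\operatorname{dist}(x,\partial\Omega)}(x)$, completes the proof. ∎

The *model problem* in an $L$-epigraph is
$$F(D^2v)=0\ \text{ in }\Omega,\qquad v_n=0\ \text{ on }\partial\Omega,\qquad\text{with }F(0)=0. \tag{2.2}$$

**Lemma 2.4.** *Let $\Omega_j=\{x_n>\varphi_j\}$ be $L$-epigraphs, and let $R_j\to\infty$. Let $v_j$ solve $F_j(D^2v_j)=f_j$, $\beta_j\cdot Dv_j=g_j$ in $\overline\Omega_j\cap B_{R_j}$, with $F_j(0)=0$. Assume that on every bounded set the $v_j$ are uniformly bounded, $f_j\to0$ in $L^n$, and $\beta_j\to e_n$, $g_j\to0$ uniformly.*

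*Then a subsequence of $(\varphi_j,F_j,v_j)$ converges locally uniformly to some $(\varphi,F,v)$ that solves (2.2). If the $F_j$ satisfy $H_k(e_n^\perp)$ with fixed constants, so does $F$.*

*Proof.* Extend $v_j$ below the graph so that it is constant in $x_n$ there. Convergence follows from Lemma 2.3 and the Arzelà–Ascoli theorem.

Suppose $v$ is not a subsolution. Then some $v-\psi$ has a strict local maximum $0$ at a point $z\in\overline\Omega$, with $F(D^2\psi(z))<0$, and with either $z\in\Omega$ or $\psi_n(z)<0$. Choose a small $\rho$, and then $\eta>0$ such that $v-\psi\le-2\eta$ on $\overline\Omega\cap\partial B_\rho(z)$.

For large $j$ we have $F_j(D^2\psi)\le0$ in $B_\rho(z)$, and $\beta_j\cdot D\psi\le g_j$ on $\partial\Omega_j\cap B_\rho(z)$. Also, $w_j=v_j-\psi+\eta$ is nonpositive on $\overline\Omega_j\cap\partial B_\rho(z)$. So Lemma 2.2 applies to $w_j$ on $\overline\Omega_j\cap\overline B_\rho(z)$, with $g_0=0$. It gives
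$$\eta/2\le\max w_j\le C\rho\|f_j\|_{L^n(\Omega_j\cap B_\rho(z))}\to0,$$
a contradiction. The supersolution property is symmetric.

For the last claim, put $G_j(X')=F_j(N+X'\oplus0)-F_j(N)$, and let $G$ be the limit. Let $w$ solve $G(D^2w)=0$ in the unit ball of $\mathbb R^{n-1}$ and be continuous on its closure. By Perron's method, solve $G_j(D^2w_j)=0$ with the same boundary values. Equicontinuity, stability and uniqueness [CC, Propositions 4.14 and 2.9, Corollary 5.4] give $w_j\to w$ uniformly. The estimate for $w_j$ passes to $w$. ∎

## 3. A Liouville theorem

In this section $\Omega$ is an $L$-epigraph and $v\in C(\overline\Omega)$ solves (2.2). By interior regularity, $v\in C^1(\Omega)$. Define
$$U(x,h)=v(x+he_n)-v(x),\qquad x\in\overline\Omega,\ h\ge0.$$

**Lemma 3.1.** *Suppose $U-\Phi$ has a local maximum at a point of $\overline\Omega\times(0,\infty)$, where $\Phi$ is $C^2$ near that point. If $\Phi_h>\Phi_n$ there, then at that point*
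$$\mathcal M^+(D_x^2\Phi)\ge2\lambda(\Phi_{nh}-\Phi_{hh})^+.$$

*Proof.* Call the point $(\bar x,\bar h)$. Adding $|x-\bar x|^4+|h-\bar h|^4$ to $\Phi$ makes the maximum strict. Set
$$\Theta_j(x,y)=\Phi(x,y_n-x_n)+j|x'-y'|^2.$$
Then $v(y)-v(x)-\Theta_j$ has local maximum points $(x_j,y_j)\to(\bar x,\bar x+\bar he_n)$ in $\overline\Omega\times\overline\Omega$. Since $\bar h>0$, we have $y_j\in\Omega$ for large $j$.

The theorem on sums [CIL, Theorem 3.2] gives matrices $X,Y$ with
$$(-D_x\Theta_j,X)\in\overline J^{2,-}_{\overline\Omega}v(x_j),\qquad(D_y\Theta_j,Y)\in\overline J^{2,+}v(y_j),$$
$$\begin{pmatrix}-X&0\\0&Y\end{pmatrix}\le D^2\Theta_j+\frac1jI.$$
The last component of $-D_x\Theta_j$ is $\Phi_h-\Phi_n>0$. This excludes the boundary alternative in the supersolution condition at $x_j$. Hence $F(X)\le0\le F(Y)$.

Testing the matrix inequality on vectors $(\xi,\xi)$ gives
$$W:=D_x^2\Phi+\tfrac2jI-(Y-X)\ge0.$$
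Testing it on $(e_n,0)$ and $(0,e_n)$ and adding gives
$$(Y-X)_{nn}\le\Phi_{nn}-2\Phi_{nh}+2\Phi_{hh}+\tfrac2j.$$
Thus $\operatorname{tr}W\ge W_{nn}\ge2(\Phi_{nh}-\Phi_{hh})^+$. Finally,
$$0\le\mathcal M^+(Y-X)\le\mathcal M^+(D_x^2\Phi)+\frac{2n\Lambda}j-\lambda\operatorname{tr}W.$$
Let $j\to\infty$. ∎

**Proposition 3.2.** *For $z\in\Omega$ and $R>0$,*
$$|v_n(z)|\le\frac CR\sup_{\Omega\cap B_{2R}(z)}|v|, \tag{3.1}$$
*with $C$ universal. If $z\in\partial\Omega$, $\Omega\subset z+\mathcal C$, and $\mathcal C$ has a barrier $\Psi$ of degree $s$, then*
$$|v_n(x)|\le C\frac{|x-z|^s}{R^{1+s}}\sup_{\Omega\cap B_{3R}(z)}|v|\quad\text{for }x\in\Omega\cap B_R(z), \tag{3.2}$$
*where $C$ depends also on $\Psi$.*

*Proof.* Normalize so that $R=1$ and the supremum is at most $1$. Since $-v$ solves a problem of the same type, it suffices to bound $v_n$ from above.

For (3.1), put $B=5+2n\Lambda/\lambda$ and
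$$\Phi=2|x-z|^2+B(2h-h^2/2),\qquad x\in\overline\Omega\cap\overline B_1(z),\quad 0\le h\le1.$$
We have $U\le\Phi$ when $h=0$, $h=1$ or $|x-z|=1$. Also $\Phi_h\ge B>4\ge\Phi_n$. At a positive maximum of $U-\Phi$, Lemma 3.1 would give $4n\Lambda\ge2\lambda B$, which is false. So $U(z,h)\le2Bh$, which proves (3.1).

For (3.2), take $z=0$. By (3.1), $|v_n|\le C_1$ in $\Omega\cap\overline B_1$. For $0<\tau<1/4$ put $\Psi_\tau(x)=4^sC_1\Psi(x+\tau e_n)$. Since $\overline\Omega+\tau e_n\subset\Omega$, this function is positive and $C^2$ near $\overline\Omega$. It is at least $C_1$ when $|x|\ge1/2$. Let
$$\Phi(x,h)=\int_0^h\Psi_\tau(x+te_n)\,dt,\quad\text{so that}\quad (U-\Phi)(x,h)=\int_0^h(v_n-\Psi_\tau)(x+te_n)\,dt.$$

Maximize $U-\Phi$ over all vertical segments $[x,x+he_n]\subset\overline\Omega\cap\overline B_1$, and suppose the maximum is positive. The integrand is nonpositive outside $B_{1/2}$. Intersecting a maximizing segment with $\overline B_{1/2}$ therefore gives another maximizing segment, with $h>0$. This is a local maximum in $\overline\Omega\times(0,\infty)$. But there
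$$\Phi_h-\Phi_n=\Psi_\tau(x)>0,\qquad\mathcal M^+(D_x^2\Phi)\le\int_0^h\mathcal M^+\big(D^2\Psi_\tau(x+te_n)\big)\,dt<0,$$
which contradicts Lemma 3.1. Hence $U\le\Phi$ on all these segments, and $v_n\le\Psi_\tau$ in $\Omega\cap B_1$. Let $\tau\to0$. ∎

For $\xi\in\mathbb R^n$ define
$$Q_\xi(x)=(\xi'\cdot x')x_n+\tfrac12\xi_nx_n^2,\qquad\text{so that }\partial_nQ_\xi=\xi\cdot x.$$
We will repeatedly use that $t\mapsto F(N+tD^2|x'|^2)$ is continuous and increases with slope at least $2\lambda$.

**Theorem 3.3.** *Let $F$ satisfy $H_k(e_n^\perp)$, let $0<\alpha<\bar\alpha$, and suppose $|v|\le C(1+|x|)^{k+\alpha}$. Assume one of the following:*

*(i) $\Omega\subset\mathcal C$ and $k-1+\alpha<\sigma(\mathcal C)$. In this case put $\nu=0$.*

*(ii) $k=2$, $\alpha<\kappa$, and $\Omega=\{x\cdot\nu>0\}$ with $\nu_n=1$.*

*Then $v$ is a polynomial of degree at most $k$, and $v_n=c\,x\cdot\nu$ for some $c\in\mathbb R$.*

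*Proof.* In case (i), choose a barrier of degree $s>k-1+\alpha$ and let $R\to\infty$ in (3.2). This gives $v_n=0$. Put $Q=0$.

In case (ii), apply (3.2) at every boundary point, with a barrier from Lemma 2.1. It shows that $v_n$ extends continuously by zero to $\partial\Omega$. By (3.1), $|v_n|\le C(1+|x|)^{1+\alpha}$. As a limit of difference quotients, $v_n$ satisfies $\mathcal M^-(D^2v_n)\le0\le\mathcal M^+(D^2v_n)$ in $\Omega$; see [CC, §5.2–5.3]. Rescaling (1.2) gives
$$|v_n-c_R\,x\cdot\nu|\le CR^{\alpha-\kappa}|x|^{1+\kappa}\quad\text{in }\Omega\cap B_{R/2},\qquad R\ge1.$$
Letting $R\to\infty$, we find $v_n=c\,x\cdot\nu$. Choose $t$ so that $Q=cQ_\nu+t|x'|^2$ satisfies $F(D^2Q)=0$.

In both cases $w=v-Q$ is independent of $x_n$. Every vertical line meets $\Omega$ in a half-line, so $w$ extends to a solution of $F(D^2Q+D^2w)=F(D^2Q)$ in all of $\mathbb R^n$. Applying $H_k(e_n^\perp)$ to $R^{-2}w(R\,\cdot)$ gives
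$$[D^kw]_{C^{\bar\alpha}(B_{R/2})}\le CR^{\alpha-\bar\alpha}\to0.$$
So $w$ is a polynomial of degree at most $k$. ∎

## 4. Proofs of Theorems A and B

Let $k=1$ in the setting of Theorem A and $k=2$ in that of Theorem B, and put $\mu=k+\alpha$. In case B(a) put $\nu=(-a,1)$, noting that $|a|\le L$. Otherwise put $\nu=0$.

Define the set $\mathcal Q$ of *admissible polynomials* as follows.

- For $k=1$, it consists of the affine functions of $x'$.
- For $k=2$, it consists of the quadratic forms $P$ with $F(D^2P)=0$ and $\partial_nP=P_{nn}\,x\cdot\nu$.

This set is closed, and it contains $0$ when $F(0)=0$.

**Proposition 4.1.** *Let $F,\Omega,\alpha$ be as in Theorem A or B. There are $\delta,C>0$, depending only on $n,\lambda,\Lambda,L,\alpha,\bar\alpha,K$ and, where relevant, $\mathcal C$ up to rotation, with the following property. Suppose $u$ solves (1.1) in standard position with $F(0)=0$, $\gamma=0$, $|u|\le1$, and*
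$$\|f\|_{L^n(\Omega\cap B_r)}\le r^{\mu-1}\quad(0<r\le1),$$
$$|g|\le|x|^{\mu-1},\quad|\beta-e_n|\le\delta|x|^\alpha,\quad|x\cdot\nu|\le\delta|x|^{1+\alpha}\quad\text{on }\partial\Omega\cap B_1.$$
*If $k=2$, suppose also that $u(x)=o(|x|)$ at $0$. Then there is $P\in\mathcal Q$, with coefficients bounded by $C$, such that $|u-P|\le C|x|^\mu$ in $\Omega\cap B_1$.*

*Proof.* We treat both values of $k$ together. The case $k=2$ uses the completed case $k=1$.

*Step 1: preliminaries.* For $P\in\mathcal Q$, writing $\beta\cdot DP=\partial_nP+(\beta-e_n)\cdot DP$ gives
$$|\beta\cdot DP|\le2\delta|D^kP|\,|x|^{\mu-1}\quad\text{on }\partial\Omega\cap B_1. \tag{4.1}$$
Since $\Omega\cap B_1$ contains $\{x_n>L|x'|\}\cap B_1$, every polynomial of degree at most two satisfies
$$\sum_ir^i|D^iP(0)|\le C\sup_{\Omega\cap B_r}|P|\qquad(r\le1). \tag{4.2}$$

Let
$$E(r)=\min_{P\in\mathcal Q}\sup_{\Omega\cap B_r}|u-P|\le1,$$
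and let $P^r$ be a minimizer. Suppose that $E(\rho)\le m\rho^\mu$ for all $\rho\in[r,1]$, where $m\ge1$. Apply (4.2) to differences of minimizers at successive dyadic radii and sum. For $r\le\rho\le1$ and $i\le k$ this gives
$$|D^i(P^\rho-P^r)(0)|\le Cm\rho^{\mu-i},\qquad|D^iP^r(0)|\le Cm,\qquad\sup_{\Omega\cap B_\rho}|u-P^r|\le Cm\rho^\mu. \tag{4.3}$$
It therefore suffices to prove $E(r)\le Cr^\mu$ for all $r\le1$. The polynomials $P^r$ then converge to the required $P$ as $r\to0$.

*Step 2: blow-up.* If no $\delta$ and $C$ work, there are problems with $\delta=1/j$ and radii $\rho_j$ such that $E_j(\rho_j)>j\rho_j^\mu$. Put
$$m_j=\sup_{\rho_j\le\rho\le1}\rho^{-\mu}E_j(\rho)\in(j,\infty).$$
Choose $r_j\in[\rho_j,1]$ with
$$E_j(r_j)\ge\tfrac12m_jr_j^\mu. \tag{4.4}$$
Since $E_j\le1$, we have $r_j\to0$. Let $P_j$ be a minimizer at radius $r_j$. Put $t_j=m_jr_j^{\mu-2}$ and
$$v_j(x)=\frac{(u_j-P_j)(r_jx)}{m_jr_j^\mu},\qquad\tilde F_j(X)=\frac{F_j(D^2P_j+t_jX)}{t_j},\qquad\tilde\Omega_j=r_j^{-1}\Omega_j.$$
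Then $\tilde F_j(0)=0$, and $\tilde F_j$ satisfies $H_k(e_n^\perp)$ with unchanged constants.

By (4.3), $|v_j|\le CR^\mu$ on $\tilde\Omega_j\cap B_R$ for $1\le R\le1/r_j$. Moreover $v_j$ solves $\tilde F_j(D^2v_j)=\tilde f_j$ with boundary condition $\beta_j(r_jx)\cdot Dv_j=\tilde g_j$. By (4.1) and (4.3),
$$\|\tilde f_j\|_{L^n(\tilde\Omega_j\cap B_R)}\le\frac{R^{\mu-1}}{m_j}\quad(0<R\le1/r_j),\qquad|\tilde g_j|\le\Big(\frac1{m_j}+\frac Cj\Big)|x|^{\mu-1}. \tag{4.5}$$

By Lemma 2.4, a subsequence converges to a solution $v$ of a model problem in an $L$-epigraph $\Omega_\infty$. The limit operator $F_\infty$ satisfies $H_k(e_n^\perp)$, and $|v|\le C(1+|x|)^\mu$.

In case B(a) we may assume $\nu_j\to\nu$, and then $\Omega_\infty=\{x\cdot\nu>0\}$. In the other cases $\tilde\Omega_j\cap B_{1/r_j}\subset O_j\mathcal C$ for rotations $O_j\to O$. Each point of $\Omega_\infty$ has a fixed neighbourhood contained in $O_j\mathcal C$ for all large $j$, so $\Omega_\infty\subset O\mathcal C$. Theorem 3.3 now shows that $v$ is a polynomial of degree at most $k$, with $v_n=c\,x\cdot\nu$.

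*Step 3: contradiction.* We find polynomials $q_j\to v$ such that
$$P_j+m_jr_j^\mu\,q_j(\cdot/r_j)\in\mathcal Q_j. \tag{4.6}$$
For $k=1$, take $q_j=v$.

Let $k=2$. Apply the case $k=1$ to a fixed multiple of $v_j$, with the cone $\{x_n>-L|x'|\}$ and a small fixed exponent $\alpha'\le\alpha$. By (4.5) this is allowed for large $j$. Since $v_j=o(|x|)$ at $0$, it gives $|v_j|\le C|x|^{1+\alpha'}$ in $\tilde\Omega_j\cap B_1$. Hence $v$ is a quadratic form. Set
$$q_j=v+cQ_{\nu_j-\nu}+s_j|x'|^2,$$
with $s_j$ chosen so that $\tilde F_j(D^2q_j)=0$. Since $F_\infty(D^2v)=0$, we have $s_j\to0$. Also $\partial_nq_j=c\,x\cdot\nu_j$, so (4.6) holds.

Combining (4.4) and (4.6) gives
$$\tfrac12\le\sup_{\tilde\Omega_j\cap B_1}|v_j-q_j|\to0,$$
a contradiction. ∎

Dilating the variables and multiplying $u$ by a positive constant replace $F$ by some $t^{-1}F(t\,\cdot)$. This preserves ellipticity and $H_k$.

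**Proof of Theorem A.** First let $\gamma=0$. Subtract $F(0)$ from $F$ and $f$, and subtract $g(0)x_n$ from $u$. The new boundary datum is $g-g(0)\beta_n=O(|x|^\alpha)$. A fixed dilation gives $|\beta-e_n|\le\delta|x|^\alpha$. After division by a constant, Proposition 4.1 applies. It gives the estimate in a ball of fixed radius, and hence in $B_1$. The Taylor polynomial of the original $u$ has $\partial_nP=g(0)$.

For general $\gamma$, regard $g-\gamma u$ as the boundary datum. Lemma 2.3, applied in a small ball, gives $u\in C^{\alpha_0}(0)$. The case $\gamma=0$, with exponent $\min\{\alpha,\alpha_0\}$, then shows that $u$ is Lipschitz at $0$. So $g-\gamma u\in C^\alpha(0)$, with the required bound. A second application finishes the proof. ∎

**Proof of Theorem B.** Theorem A applies with the same $\alpha$. Indeed, $H_1(e_n^\perp)$ holds with exponent $1$. In case (b) the cone condition is given. In case (a) it follows from Lemma 2.1 after a fixed dilation, because $x\cdot\nu>-A|x|^{1+\alpha}$ in $\Omega\cap B_1$.

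Let $\ell$ be the affine Taylor polynomial of $u$. The function $g_1=g-\gamma u-\beta\cdot D\ell$ belongs to $C^{1,\alpha}(0)$ and vanishes at $0$. So there is $\xi$ with $|\xi|\le CM$ and
$$|g_1-\xi\cdot x|\le CM|x|^{1+\alpha}\quad\text{on }\partial\Omega\cap B_1.$$
Choose $t$ so that $Q=Q_\xi+t|x'|^2$ satisfies $F(D^2Q)=f(0)$. Then $|D^2Q|\le CM$.

The function $u-\ell-Q$ is $o(|x|)$. It solves a problem with $\gamma=0$, operator $F(D^2Q+\cdot)-f(0)$, right-hand side $f-f(0)$, and boundary datum
$$g_1-\xi\cdot x-(\beta-e_n)\cdot DQ=O(M|x|^{1+\alpha}). \tag{4.7}$$
After a fixed dilation and division by $CM$, Proposition 4.1 applies and gives the estimate. Statement (1.3) follows from admissibility, (4.1) and (4.7). ∎

## 5. Proofs of Theorem C and Corollary D

We use Caffarelli's interior estimates [CC, Theorems 8.1 and 8.3] in the following form. If $F(0)=0$, $F$ satisfies $H_k(\mathbb R^n)$, $\alpha<\bar\alpha$, and $F(D^2v)=f$ in $B_1$, then
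$$\|v\|_{C^{k,\alpha}(0)}\le C\big(\|v\|_{L^\infty(B_1)}+[f]\big). \tag{5.1}$$
Here $[f]=\sup_{r\le1}r^{-\alpha}\|f\|_{L^n(B_r)}$ if $k=1$, and $[f]=\|f\|_{C^\alpha(0)}$ if $k=2$.

**Proof of Theorem C.** Let $k=1$ in part 1 and $k=2$ otherwise, and put $\mu=k+\alpha$. Call a point $x$ *good* if there is a polynomial $P_x$ of degree at most $k$, with coefficients bounded by $CM$, such that
$$|u(y)-P_x(y)|\le CM|y-x|^\mu\quad\text{for all }y\in\Omega. \tag{5.2}$$
If $k=2$ and $x\in\Gamma$, we also require (1.3), centred at $x$, on all of $\Gamma$.

It suffices to show that all points of $\overline{\Omega'}$ are good, with a uniform constant. Indeed, for nearby good points $x,y$, the set $\Omega\cap B_{|x-y|}(x)$ contains a ball of radius $c|x-y|$. Comparing the two polynomials on that ball gives
$$|D^i(P_x-P_y)(x)|\le CM|x-y|^{\mu-i}\qquad(i\le k),$$
which is the $C^{k,\alpha}$ estimate.

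*Boundary points in parts 1 and 2.* A Lipschitz epigraph in one direction is a Lipschitz epigraph, with a uniform constant, in all sufficiently close directions. Since $\beta$ is continuous, the reduction to standard position is uniform on compact subsets of $\Gamma$. So the points of such a subset are uniformly good, by Theorem A or Theorem B(a). If $\Gamma$ is $C^1$ or $\Omega$ is convex, we may use $\mathcal C_\tau$ with $\tau$ arbitrarily small. By Lemma 2.1, every $\alpha<\bar\alpha$ is then allowed in part 1.

*Interior points.* Points at a fixed distance from $\partial\Omega$ are good by (5.1). Otherwise let $d=\operatorname{dist}(x,\partial\Omega)$, and let $z\in\Gamma$ be a good point with $|x-z|\le Cd$. Define
$$v(y)=d^{-\mu}(u-P_z)(x+dy). \tag{5.3}$$
Then $|v|\le CM$ in $B_1$. The function $v$ solves an equation with operator and right-hand side
$$\tilde F(X)=d^{2-\mu}\big[F(D^2P_z+d^{\mu-2}X)-F(D^2P_z)\big],\qquad\tilde f(y)=d^{2-\mu}\big[f(x+dy)-F(D^2P_z)\big].$$
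We have $[\tilde f]\le CM$; for $k=2$ this uses $F(D^2P_z)=f(z)$.

Let $q$ be the Taylor polynomial of $v$ given by (5.1), and put
$$P_x=P_z+d^\mu q((\cdot-x)/d). \tag{5.4}$$
For $|y-x|<d$, inequality (5.2) follows from (5.1). For $|y-x|\ge d$, both $u-P_z$ and the last term of (5.4) are bounded by $CM|y-x|^\mu$. So $x$ is good. This proves parts 1 and 2.

*Polytopes.* Write $\Omega=\bigcap_i\{\ell_i>0\}$, with one affine function $\ell_i$ for each facet and $|D\ell_i|=1$. There are finitely many tangent cones at boundary points. Each is a half-space or lies in a wedge of angle less than $\pi$. By Lemma 2.1, there is $\alpha_*>0$ such that cones of the second kind have $\sigma\ge1+\alpha_*$.

For $x\in\partial\Omega$, let $d$ be the minimum of $1$ and the positive numbers $\ell_i(x)$. In $B_d(x)$ the domain coincides with its tangent cone at $x$. So Theorem B applies at scale $d$, with uniform constants. In particular, the vertices are good.

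We proceed by induction on the dimension of the face that contains $x$ in its relative interior. An affine function that is nonnegative and not identically zero on this face is at least a constant times the distance to its relative boundary. Hence there is a point $z$ in a face of lower dimension with $|x-z|\le Cd$. By induction, $z$ is good.

Define $v$ by (5.3). Its boundary condition has coefficients $\beta(x+dy)$ and $d\gamma(x+dy)$, and datum
$$\tilde g(y)=d^{-1-\alpha}(g-\beta\cdot DP_z-\gamma P_z)(x+dy).$$
We have $[D\tilde g]_{C^\alpha(B_1)}\le CM$. By (1.3) at $z$, also $|\tilde g|\le CM$ on the rescaled boundary in $B_1$. So the affine Taylor polynomial of $\tilde g$ is bounded by $CM$ on that set. Since there are finitely many cones, it agrees there with an affine function whose coefficients are bounded by $CM$. Thus $\|\tilde g\|_{C^{1,\alpha}(0)}\le CM$.

Apply Theorem B to $v$ and define $P_x$ by (5.4). The same separation into $|y-x|<d$ and $|y-x|\ge d$ proves (5.2) and (1.3) at $x$. This completes the induction. Interior points are treated as before. ∎

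**Proof of Corollary D.** For $n\le3$, each space $\beta(z)^\perp$ has dimension at most two. So $H_2(\beta(z)^\perp)$ holds with universal constants. The first claim is Theorem B(a), with $\alpha_1=\min\{\bar\alpha,\kappa\}$.

For the second claim we use Savin's theorem [Sav], in the form of [ASS, Proposition 4.1]. If $G(0)=0$, $DG$ is uniformly continuous, $G(D^2w)=0$ in $B_1$ and $\|w\|_{L^\infty}\le\varepsilon_0$, then $\|w\|_{C^{2,\alpha}(B_{1/2})}\le C\|w\|_{L^\infty}$. Here $\varepsilon_0$ and $C$ depend only on $n,\lambda,\Lambda,\alpha$ and the modulus of $DG$.

Take $G=F(D^2P_z+\cdot)$ and $w=d^\alpha v$, with $v$ as in (5.3). Then $|w|\le CMd^\alpha\le\varepsilon_0$ for small $d$. So this theorem replaces (5.1) in the preceding proof, and all points sufficiently close to a compact subset of $\Gamma$ are good. ∎

## 6. Proof of Theorem E

**Part 1.** Let $v=v(x')$ solve $F(N+D^2v)=F(N)$ in $B_1$. Then $v$ also solves the homogeneous Neumann problem in $B_1^+$. Apply the assumed estimate to $4v(z+x/2)$, for each $z\in\overline B_{1/2}$ with $z_n=0$. This gives Taylor expansions at all these points, with constant $C\|v\|_{L^\infty}$. Comparing the polynomials as in §5 gives the $C^{k,\alpha}$ estimate.

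**Part 2.** The interior estimate in dimension $n-1$ gives $H_2(e_n^\perp)$ for every $F$, so Theorem B applies.

Conversely, an operator $G$ on $\mathcal S^m$, $m<n$, extends to
$$F(X)=G\big((X_{ij})_{i,j\le m}\big)+\lambda\sum_{i>m}X_{ii},$$
which has the same ellipticity constants. Take $m=n-1$ and use part 1.

Nadirashvili, Tkachev and Vlăduţ [NTV] constructed a viscosity solution of a uniformly elliptic equation $G(D^2w)=0$ in $\mathbb R^5$ that is homogeneous of degree two and is not a polynomial. For $n\ge6$, the function $w(x_1,\dots,x_5)$ solves the homogeneous Neumann problem for the extended operator. It has no second-order expansion at $0$.

**Part 3.** Let $0<s<\sigma_1$. Then $b=s(s+n-2)$ is less than the first Dirichlet eigenvalue of $\mathcal C\cap\mathbb S^{n-1}$. So the equation
$$-\Delta_{\mathbb S}\psi-b\psi=1+b,$$
with zero boundary values, has a bounded nonnegative solution. The function $\Psi=|x|^s(1+\psi(x/|x|))$ satisfies $\Delta\Psi=-|x|^{s-2}$, so it is a barrier. Hence $\sigma(\mathcal C)\ge\sigma_1$.

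The following construction generalizes the planar wedge example in [DL, §2]. Let $h$ be the positive harmonic function of degree $\sigma_1$. Solve $\Delta_{x'}w=-h_n(x',L+1)$ in $\{|x'|<1\}$ with zero boundary values, and put
$$u(x)=w(x')+\int_{L+1}^{x_n}h(x',t)\,dt.$$
Then $u$ is harmonic in $\mathcal C\cap B_1$ and continuous up to the boundary. Its derivative $u_n=h$ vanishes continuously on $\partial\mathcal C$. Comparing with test functions along vertical rays shows that the boundary condition holds in the viscosity sense. Finally,
$$u(te_n)-u(0)=\frac{h(e_n)}{1+\sigma_1}\,t^{1+\sigma_1}.$$
If $\sigma_1\notin\mathbb N$, this excludes a polynomial expansion of any order greater than $1+\sigma_1$. ∎
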